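\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{rmq}{Remark}
\newenvironment{dem}{\noindent{\bf Proof. }}{\hspace*{\fill}$\Box$\par\medskip}

\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\div}{\mathrm{div}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Ii}{{\mathcal I}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\sqrt{\eps}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\bf A Short Justification of Simple Initial Value Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
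\maketitle

{\small{\bf Abstract}: We give a short proof of Rousse's theorem that the Schr\"odinger propagator with a subquadratic potential is approximated in operator norm, to any order in $\eps$ and up to Ehrenfest times, by a Fourier Integral Operator whose kernel is an integral over momenta only. The proof rests on one $L^2$ estimate, which also defines the operators, and on the iteration of one identity. Constant and variable spreading matrices are treated together.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This article is concerned with the Schr\"odinger equation
\begin{equation}\label{eq:TDSE}
i\eps\partial_t\psi=H^\eps\psi,\qquad H^\eps=-\frac{\eps^2}{2}\Delta+V(x),\qquad 0<\eps\leq1,
\end{equation}
in $L^2(\R^d)$. The potential $V$ is real, smooth and \emph{subquadratic}, meaning that each derivative of order at least two is bounded. As $V\geq-C(1+|x|^2)$, the operator $H^\eps$ is essentially self-adjoint on $C_c^\infty(\R^d)$ \cite[Section X.5]{RS}, and its domain contains the Schwartz space $\Ss$. We write $U(t)=e^{-itH^\eps/\eps}$.

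A simple Initial Value Representation approximates $U(t)$ by a Fourier Integral Operator (FIO)
\begin{equation}\label{eq:FIO}
\Ii^\eps(\kappa;a;\Theta)\varphi(x)=\frac1{(2\pi\eps)^d}\int_{\R^{2d}}e^{i\Phi(x,y,\eta)/\eps}a(x,y,\eta)\varphi(y)\d y\d\eta,
\end{equation}
in which
\begin{itemize}
\item $\kappa=(X,\Xi)$ is a canonical transformation in the variable $z=(y,\eta)$, with action $S(z)$,
\item the \emph{spreading matrix} $\Theta(z)$ is complex symmetric with $\Re\Theta>0$,
\item the phase is
\begin{equation}\label{eq:phase}
\Phi=S+\Xi\cdot r+\frac i2\,r\cdot\Theta r,\qquad r:=x-X(z).
\end{equation}
\end{itemize}
In the terminology of Section~\ref{s:FIO}, we prove the following two results.

\medskip
\noindent\textbf{Theorem A }{\it If $\kappa$ is of class $\Bb$, $\Theta$ is admissible and $a$ is bounded with all its derivatives, then
\[
\|\Ii^\eps(\kappa;a;\Theta)\|_{L^2\to L^2}\leq C(\kappa;\Theta)\sum_{\alpha,\beta\in\{0,1\}^d}\|\partial_x^\alpha\partial_y^\beta a\|_{L^\infty}.
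\]}

\noindent\textbf{Theorem B }{\it Let $\kappa^t$ be the flow of $h(x,\xi)=\frac12|\xi|^2+V(x)$, and let $\Theta(t)$ be a $C^1$ family of admissible spreading matrices with $\Theta(0)$ constant. There are symbols $u_n(t,z)$, given by transport equations and starting with $u_0=\det(\Xi_\eta-iX_\eta\Theta)^{1/2}$, such that for every $N$
\[
\sup_{|t|\leq T}\Big\|U(t)-\Ii^\eps\Big(\kappa^t;\sum_{n=0}^N\eps^nu_n(t);\Theta(t)\Big)\Big\|_{L^2\to L^2}\leq C(T)\eps^{N+1}.
\]}

Theorem B is the main result of Rousse \cite[Theorem 4]{Rousse}. Its complete form, with the transport equations and the Ehrenfest timescale, is Theorem~\ref{th:main} below. Theorem A is the $L^2$ bound of \cite{Rousse}, without the $\eta$-derivatives of $a$ required there.

Two observations shorten the proof. First, a single integration by parts formula, applied to both test functions, shows that the weak form of \eqref{eq:FIO} is absolutely integrable in $\eta$ and bounds it. This defines the operator and justifies every later manipulation. We therefore need none of the following tools of \cite{Rousse}: regularised oscillatory integrals, continuity on $\Ss$, short-time Fourier transforms with variable windows, and the reduction of variable $\Theta$ to constant $\Theta$. Second, the dependence of an amplitude on $x$ is removed by iterating one operator $\eps P+R$, which gains one order at each step if $r$ is given order one and $\eps$ order \emph{three}. This replaces the high-order Taylor expansion of $V$ and the separate induction for variable $\Theta$, and it yields a closed formula for the transport equations.

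The general scheme (apply the equation to the ansatz, integrate by parts in $\eta$, recognise a logarithmic derivative, use Duhamel's formula) is not new. It goes back to Laptev and Sigal \cite{LS}, who were inspired by \cite{LSV}, and to Butler \cite{Butler}. These authors use compactly supported symbols, a restriction removed in \cite{Rousse}. The auxiliary function $\tilde f$ of Section~\ref{s:L2} comes from Hwang's proof of the Calder\'on--Vaillancourt theorem \cite{Hwang}, and the idea of using it for \eqref{eq:FIO} is taken from \cite{Rousse}. Explicit amplitude-to-symbol operators, of which Section~\ref{s:IPP} gives a global version, appear for the wave equation in \cite{CLV}.

Much more has been written on the Herman--Kluk propagator, whose kernel is an integral over the whole phase space. It was justified in \cite{SR} by means of an $L^2$ bound \cite{RSw} which also involves only derivatives in $(x,y)$. Later proofs and extensions are found in \cite{Robert,LL,FLR}. That kernel contains a second Gaussian, so the initial datum enters through its FBI transform, which lies in $L^2(\R^{2d})$. There is no such Gaussian in \eqref{eq:FIO}, and we know of no earlier proof of Theorem B other than the original one.

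\subsection*{Organisation of the paper and notation}

Section~\ref{s:FIO} contains the definitions, Section~\ref{s:L2} the $L^2$ estimate and Section~\ref{s:IPP} the reduction of amplitudes. The main theorem is stated and proved in Section~\ref{s:evol}. The appendix, on which nothing else depends, adds that no other transformation or symbols give the same approximation.

The product $v\cdot v'=\sum v_jv'_j$ is bilinear, and $\dagger$ denotes transposition, for matrices and for operators with respect to $\int fg$. For a vector-valued function we put $(X_\eta)_{jk}=\partial_{\eta_j}X_k$. Derivatives in $z$ and $t$ are taken at fixed $x$, and a dot stands for $\partial_t$. We write $\langle r\rangle=(1+|r|^2)^{1/2}$ and $j_+=\max(j,0)$. The $L^2$ norm and the operator norm are both denoted by $\|\cdot\|$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Phases and Amplitudes}\label{s:FIO}
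%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{defi}[Class $\Bb$, admissible spreading]
A smooth diffeomorphism $\kappa=(X,\Xi)$ of $\R^{2d}$ is a {\bf canonical transformation} with {\bf action} $S:\R^{2d}\to\R$ if
\begin{equation}\label{eq:action}
\mathrm dS=\Xi\cdot\mathrm dX-\eta\cdot\mathrm dy.
\end{equation}
It is {\bf of class $\Bb$} if its Jacobian matrix $F$ is bounded with all its derivatives. A complex symmetric matrix $\Theta(z)$ is {\bf admissible}, written $\Theta\in\Cc$, if it is bounded with all its derivatives and $\Re\Theta\geq\lambda I$ for a constant $\lambda>0$.
\end{defi}

We fix such $\kappa$ and $\Theta$. By \eqref{eq:action}, $F$ is symplectic, so $\kappa$ preserves Lebesgue measure and $|F^{-1}|=|F|$. The same relation gives
\begin{equation}\label{eq:dPhi}
\begin{aligned}
\Phi_x&=\Xi+i\Theta r,\\
\Phi_y&=-\eta+(\Xi_y-iX_y\Theta)r+\tfrac i2\big(r\cdot(\partial_{y_j}\Theta)r\big)_{j},\\
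\Phi_\eta&=\Y r+\tfrac i2\big(r\cdot(\partial_{\eta_j}\Theta)r\big)_{j},\qquad\qquad\Y:=\Xi_\eta-iX_\eta\Theta.
\end{aligned}
\end{equation}

\begin{defi}[Amplitudes]
For $j\in\Z$, the class $\Aa_j$ consists of the smooth functions $a(x,z)$ such that, for every $\gamma$ and some $C_\gamma,m_\gamma\geq0$,
\begin{equation}\label{eq:class}
|\partial_{(x,z)}^\gamma a|\leq C_\gamma|r|^{(j-|\gamma|)_+}\langle r\rangle^{m_\gamma}.
\end{equation}
A {\bf symbol} is a function of $z$ alone which is bounded with all its derivatives. To $a\in\Aa_0$ we attach the symbol $a^\circ(z)=a(X(z),z)$.
\end{defi}

Thus $\Aa_j=\Aa_0$ for $j\leq0$, $r\in\Aa_1$, $\Aa_j\Aa_k\subset\Aa_{j+k}$ and $\partial\Aa_j\subset\Aa_{j-1}$. Moreover $a^\circ=0$ for $a\in\Aa_1$.

To reach Ehrenfest times we keep track of constants. We call a constant \emph{polynomial} if it is bounded by a polynomial in $\lambda^{-1}$, in finitely many norms $\|\partial^\gamma F\|_{L^\infty}$ and $\|\partial^\gamma\Theta\|_{L^\infty}$, and in finitely many of the $C_\gamma$ of the given amplitudes. The polynomial itself may depend on $d$, on the indices in the statement and on the exponents $m_\gamma$. In Sections~\ref{s:L2} and~\ref{s:IPP}, all constants implied by $\lesssim$, by $O(\cdot)$ or by membership of a class are polynomial.

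%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$L^2$ Continuity}\label{s:L2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $a\in\Aa_0$, $\varphi\in\Ss$ and $\psi\in L^2$, set
\[
B_a(\eta)=B_a(\eta;\varphi,\psi):=\frac1{(2\pi\eps)^d}\iint a\,e^{i\Phi/\eps}\,\varphi(y)\psi(x)\d x\d y.
\]
The integral converges absolutely, because $ae^{i\Phi/\eps}$ is bounded in $L^2_x$ uniformly in $z$.

\begin{theo}\label{th:L2}
Suppose that $a\in\Aa_0$ satisfies
\begin{equation}\label{eq:hyp}
|(\se\partial_x)^\alpha(\se\partial_y)^\beta a|\leq A\langle r/\se\rangle^m\qquad\text{for }\alpha,\beta\in\{0,1\}^d.
\end{equation}
Then $\int|B_a(\eta)|\d\eta\lesssim A\|\varphi\|\|\psi\|$, with a constant depending on $a$ only through $m$. In particular,
\begin{equation}\label{eq:gain}
\int|B_a(\eta)|\d\eta\lesssim\eps^{j/2}\|\varphi\|\|\psi\|\qquad\text{for }a\in\Aa_j,\ j\geq0.
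\end{equation}
\end{theo}

\begin{dem}
For $\xi\in\R^d$ and $f\in L^2$, with unitary Fourier transform $\hat f$, put
\[
D_\xi=\prod_{j=1}^d\Big(1+\se\partial_j-\frac{i\xi_j}{\se}\Big),\qquad
\tilde f(x,\xi)=\frac1{(2\pi)^{d/2}}\int\frac{e^{i\omega\cdot x}\hat f(\omega)\d\omega}{\prod_j\big(1-i(\eps\omega_j+\xi_j)/\se\big)}.
\]
Then $D_\xi^\dagger\tilde f(\cdot,\xi)=f$, and $\tilde f(\cdot,\xi)\in\Ss$ when $f\in\Ss$. Plancherel's formula in $x$, followed by integration in $\xi$, gives
\begin{equation}\label{eq:Planch}
\|\tilde f\|_{L^2(\R^{2d})}^2=(\pi\se)^d\|f\|^2.
\end{equation}
We integrate by parts, first in $y$ at fixed $(x,\eta)$ and then in $x$ at fixed $z$:
\[
B_a(\eta)=\frac1{(2\pi\eps)^d}\iint\tilde\varphi(y,-\eta)\,\tilde\psi(x,\Xi)\,D^x_{\Xi}D^y_{-\eta}\big(ae^{i\Phi/\eps}\big)\d x\d y.
\]
Conjugation by $e^{i\Phi/\eps}$ turns the factors of $D^x_\Xi$ and $D^y_{-\eta}$ into
\[
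1+\se\partial_{x_j}+\frac{i(\Phi_{x_j}-\Xi_j)}{\se}\qquad\text{and}\qquad1+\se\partial_{y_j}+\frac{i(\Phi_{y_j}+\eta_j)}{\se}.
\]
By \eqref{eq:dPhi}, the two fractions are polynomials in $w:=r/\se$, of degree at most two, whose coefficients are symbols uniformly in $\eps$. This property is preserved by $\se\partial_x$ and $\se\partial_y$, since $\se\,w_x=I$ and $\se\,w_y=-X_y$. Hence
\[
\big|D^x_{\Xi}D^y_{-\eta}\big(ae^{i\Phi/\eps}\big)\big|\lesssim A\mu(w),\qquad\mu(w):=\langle w\rangle^{m+4d}e^{-\lambda|w|^2/2},
\]
and the substitution $x=X+\se w$ yields
\begin{equation}\label{eq:key}
|B_a(\eta)|\lesssim A\eps^{-d/2}\iint\mu(w)\,|\tilde\varphi(y,-\eta)|\,|\tilde\psi(X+\se w,\Xi)|\d y\d w.
\end{equation}
Now integrate in $\eta$ and apply the Cauchy--Schwarz inequality in $z$, at fixed $w$. The map $z\mapsto(X+\se w,\Xi)$ preserves measure, so \eqref{eq:Planch} bounds the right-hand side by $\pi^dA\|\mu\|_{L^1}\|\varphi\|\|\psi\|$.

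If $a\in\Aa_j$, then \eqref{eq:hyp} holds with $A\lesssim\eps^{j/2}$, because $\eps^{l/2}|r|^{(j-l)_+}\leq\eps^{j/2}\langle w\rangle^j$ for $l\geq0$ and $\langle r\rangle\leq\langle w\rangle$.
\end{dem}

\begin{defi}[FIO]
For $a\in\Aa_0$, we denote by $\Ii(a)=\Ii^\eps(\kappa;a;\Theta)$ the bounded operator on $L^2$ such that
\[
\int(\Ii(a)\varphi)\,\psi\d x=\int B_a(\eta;\varphi,\psi)\d\eta\qquad(\varphi\in\Ss,\ \psi\in L^2).
\]
\end{defi}

This is the operator of \cite{Rousse}. There, \eqref{eq:FIO} is defined by inserting a factor $\sigma(\eta/\nu)$, with $\sigma\in\Ss$ and $\sigma(0)=1$, and letting $\nu\to\infty$. The truncated integral, paired with $\psi$, equals $\int\sigma(\eta/\nu)B_a(\eta)\d\eta$, which tends to $\int B_a$ by dominated convergence. Theorem A is the case $m=0$ of Theorem~\ref{th:L2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From Amplitudes to Symbols}\label{s:IPP}
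%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We start with a quantitative form of a standard fact.

\begin{lem}\label{lem:Y}
The matrix $\Y$ is invertible and the entries of $\Y^{-1}$ are symbols.
\end{lem}

\begin{dem}
Let $v\in\C^d$ and $(v',v'')=F(0,v)=(X_\eta^\dagger v,\Xi_\eta^\dagger v)$, so that $\Y^\dagger v=v''-i\Theta v'$. As $F$ is symplectic, the real matrix $X_\eta\Xi_\eta^\dagger$ is symmetric, and so $\overline{v'}\cdot v''$ is real. Therefore
\[
\lambda|v'|^2\leq\overline{v'}\cdot(\Re\Theta)v'=-\Im\big(\overline{v'}\cdot\Y^\dagger v\big)\leq|v'|\,|\Y^\dagger v|.
\]
Thus $v'$, then $v''=\Y^\dagger v+i\Theta v'$, and finally $(0,v)=F^{-1}(v',v'')$ are $O(|\Y^\dagger v|)$. This bounds $\Y^{-1}$. Its derivatives are bounded through $\partial\Y^{-1}=-\Y^{-1}(\partial\Y)\Y^{-1}$.
\end{dem}

For $a\in\Aa_j$ we define
\begin{equation}\label{eq:PR}
b=(\Y^\dagger)^{-1}\int_0^1a_x(X+sr,z)\d s,\qquad Pa=i\,\div_\eta b,\qquad Ra=b\cdot(\Y r-\Phi_\eta).
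\end{equation}
Here $b\in\Aa_{j-1}$, and $\Y r-\Phi_\eta\in\Aa_2$ by \eqref{eq:dPhi}. The linear operators $P$ and $R$, which do not involve $\eps$, therefore satisfy
\begin{equation}\label{eq:orders}
P:\Aa_j\to\Aa_{j-2},\qquad R:\Aa_j\to\Aa_{j+1}\qquad(j\in\Z).
\end{equation}

\begin{lem}\label{lem:step}
For $a\in\Aa_0$, we have $\Ii(a)=\Ii(a^\circ)+\Ii\big((\eps P+R)a\big)$.
\end{lem}

\begin{dem}
By construction, $a-a^\circ=b\cdot\Y r=b\cdot\Phi_\eta+Ra$. Differentiation under the integral sign gives $\eps\partial_{\eta_j}B_{b_j}=B_{c_j}$, where $c_j=\eps\partial_{\eta_j}b_j+i\Phi_{\eta_j}b_j\in\Aa_0$. By Theorem~\ref{th:L2}, both $B_{b_j}$ and this derivative are integrable, so the derivative has integral zero. Thus $\Ii(c_j)=0$. Summing over $j$, we get $\Ii(b\cdot\Phi_\eta)=\eps\Ii(Pa)$.
\end{dem}

Expand $(\eps P+R)^m=\sum_{p=0}^m\eps^pM_{m,p}$, so that $M_{m,p}$ is the sum of all products of $p$ factors $P$ and $m-p$ factors $R$. By \eqref{eq:orders},
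\begin{equation}\label{eq:words}
M_{m,p}:\Aa_j\to\Aa_{j+m-3p}.
\end{equation}
In particular $(M_{m,p}a)^\circ=0$ when $m>3p$, and we define the symbols
\[
\Sigma_pa:=\sum_{m=p}^{3p}(M_{m,p}a)^\circ.
\]

\begin{lem}\label{lem:red}
For $a\in\Aa_0$ and $K\geq1$, we have $\Ii(a)=\sum_{p<K}\eps^p\,\Ii(\Sigma_pa)+O(\eps^K)$ in operator norm. If $a\in\Aa_2$, then $\Sigma_0a=0$ and $\Sigma_1a=(Pa)^\circ$.
\end{lem}

\begin{dem}
Lemma~\ref{lem:step}, applied $3K$ times, gives
\[
\Ii(a)=\sum_{0\leq p\leq m<3K}\eps^p\,\Ii\big((M_{m,p}a)^\circ\big)+\sum_{p=0}^{3K}\eps^p\,\Ii(M_{3K,p}a).
\]
By \eqref{eq:gain}, every term with $p\geq K$ is $O(\eps^K)$. For each $p<K$, the first sum contributes $\eps^p\Ii(\Sigma_pa)$, and the second contributes $O(\eps^{p+3(K-p)/2})=O(\eps^K)$ by \eqref{eq:words} and \eqref{eq:gain}. The last assertion follows from \eqref{eq:words} with $j=2$.
\end{dem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
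\section{Application to the Schr\"odinger Equation}\label{s:evol}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\kappa^t=(X,\Xi)$ be the flow of $h$ and $S$ the classical action:
\begin{equation}\label{eq:flow}
\dot X=\Xi,\qquad\dot\Xi=-\nabla V(X),\qquad\dot S=\tfrac12|\Xi|^2-V(X),\qquad(X,\Xi,S)|_{t=0}=(y,\eta,0).
\end{equation}
Both sides of \eqref{eq:action} vanish at $t=0$ and have the same time derivative, so $\kappa^t$ is canonical with action $S$. For $|\gamma|\geq1$, the function $f=\partial_z^\gamma\kappa^t$ satisfies $|\dot f|\leq C|f|+|g|$, where $g$ is a polynomial with bounded coefficients in the derivatives of $\kappa^t$ of orders $1,\dots,|\gamma|-1$. Gronwall's lemma and induction give
\begin{equation}\label{eq:Gronwall}
\|\partial_z^\gamma F(t)\|_{L^\infty}\leq C_\gamma e^{c_\gamma|t|}\qquad\text{for all }\gamma.
\end{equation}
In particular $\kappa^t$ is of class $\Bb$.

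For $\Theta\in C^1([-T,T];\Cc)$, all $\partial_z^\gamma\Theta$ and $\partial_z^\gamma\dot\Theta$ are continuous in $(t,z)$, and the following numbers are finite:
\[
\Lambda_k(T):=1+\sup_{|t|\leq T,\ z\in\R^{2d}}\Big(|(\Re\Theta)^{-1}|+\sum_{|\gamma|\leq k}\big(|\partial_z^\gamma\Theta|+|\partial_z^\gamma\dot\Theta|\big)\Big).
\]

\begin{theo}\label{th:main}
Let $V$ be subquadratic and $\Theta\in C^1([-T,T];\Cc)$, with $\Theta(0)$ independent of $z$. There are linear differential operators $L_1,L_2,\dots$ in $\eta$, given by \eqref{eq:L} below, with the following properties. Their coefficients are polynomials in $\Y^{-1}$, in $F$, $\Theta$, $\dot\Theta$ and their $\eta$-derivatives, and in the $(\partial^\alpha V)(X)$ with $|\alpha|\geq2$. The Cauchy problems
\begin{equation}\label{eq:transport}
\dot u_n=\frac12\tr\big(\Y^{-1}\dot\Y\big)u_n+\sum_{l=0}^{n-1}L_{n-l}u_l,\qquad u_0(0)=1,\qquad u_n(0)=0\quad(n\geq1)
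\end{equation}
determine unique symbols $u_n(t)$. For every $N\geq0$ and $0<\eps\leq1$,
\begin{equation}\label{eq:main}
\sup_{|t|\leq T}\Big\|U(t)-\Ii^\eps\Big(\kappa^t;\sum_{n=0}^N\eps^nu_n(t);\Theta(t)\Big)\Big\|\leq C\big(e^T\Lambda_k(T)\big)^k\,\eps^{N+1},
\end{equation}
where $C$ and $k$ depend only on $d$, $V$ and $N$.

In particular, let $\Theta$ be given for all times, with each $\Lambda_k(T)$ growing at most exponentially in $T$. For any $\rho>0$, the error on the Ehrenfest timescale $T=C_T|\ln\eps|$ is then at most $C'\eps^{N+1-\rho}$, provided $C_T>0$ is small enough.
\end{theo}

\begin{rmq}
The Ehrenfest statement involves arbitrarily large times, so it presupposes some control of $\Theta$ as $T\to\infty$. This is left implicit in {\rm\cite{Rousse}}. The condition above holds for constant matrices and for families with bounds uniform in time, while \eqref{eq:main} holds without any growth condition.
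\end{rmq}

\begin{dem}
Constants are polynomial in the sense of Section~\ref{s:FIO}, uniformly for $|t|\leq T$. The variables of the polynomial now also include $T$ and finitely many bounds for $\partial_z^\gamma\dot\Theta$ and for $\partial^\alpha V$, $|\alpha|\geq2$. By \eqref{eq:Gronwall}, any such constant is at most $C(e^T\Lambda_k(T))^k$. It is therefore enough to bound the error by $O(\eps^{N+1})$.

\smallskip
\emph{Step 1: the residual.} For a function $u(t,z)$,
\begin{equation}\label{eq:res}
(i\eps\partial_t-H^\eps)\big(ue^{i\Phi/\eps}\big)=a\,e^{i\Phi/\eps},\qquad a=i\eps\dot u-\frac\eps2(\tr\,\Theta)u-Eu,
\end{equation}
where, by \eqref{eq:dPhi} and \eqref{eq:flow},
\[
E:=\dot\Phi+\tfrac12\Phi_x\cdot\Phi_x+V(x)=V(x)-V(X)-\nabla V(X)\cdot r+\tfrac12\,r\cdot(i\dot\Theta-\Theta^2)r.
\]
Since $V$ is subquadratic, Taylor's formula with integral remainder shows that $E\in\Aa_2$ and
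\[
E-\tfrac12\,r\cdot Qr\in\Aa_3,\qquad Q:=V''(X)+i\dot\Theta-\Theta^2.
\]
For the amplitude $Eu$, the vector $b$ of \eqref{eq:PR} is thus $\frac12u(\Y^\dagger)^{-1}Qr$ modulo $\Aa_2$. As $r_\eta=-X_\eta$, Lemma~\ref{lem:red} gives
\[
\Sigma_0(Eu)=0,\qquad\Sigma_1(Eu)=-\tfrac i2\tr(\Y^{-1}X_\eta Q)\,u.
\]
On the other hand, \eqref{eq:flow} implies
\[
\dot\Y=-X_\eta V''(X)-i\Xi_\eta\Theta-iX_\eta\dot\Theta=-X_\eta Q-i\Y\Theta.
\]
Consequently
\begin{equation}\label{eq:trace}
\tfrac12(\tr\,\Theta)u+\Sigma_1(Eu)=i\tau u,\qquad\tau:=\tfrac12\tr(\Y^{-1}\dot\Y).
\end{equation}

\smallskip
\emph{Step 2: the symbols.} We set
\begin{equation}\label{eq:L}
L_pu:=-i\,\Sigma_{p+1}(Eu),\qquad p\geq1.
\end{equation}
In the variables $(r,z)$, the derivative $\partial_\eta$ at fixed $x$ reads $\partial_\eta-X_\eta\partial_r$. So $P$ and $R$ act on Taylor coefficients at $r=0$ by finite linear combinations, by $\eta$-derivatives, and by multiplication with entries of $\Y^{-1}$, $X_\eta$ and $\partial_\eta\Theta$. Hence $L_p$ is a differential operator of the announced form.

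The equations \eqref{eq:transport} are scalar linear differential equations in $t$, with unique solutions
\[
u_0=\exp\int_0^t\tau\d s,\qquad u_n=u_0\int_0^tu_0^{-1}\sum_{l<n}L_{n-l}u_l\d s\quad(n\geq1).
\]
Jacobi's formula gives $u_0^2=\det\Y$, so $|u_0|^{\pm1}\lesssim1$ by Lemma~\ref{lem:Y}. Differentiating these formulas in $z$, we see by induction that all $u_n$ and $\dot u_n$ are symbols with polynomial constants.

Now take $u=\sum_{n=0}^N\eps^nu_n$ in \eqref{eq:res}, and apply Lemma~\ref{lem:red} to each $Eu_l$ with $K=N+2-l$. Using \eqref{eq:trace} and \eqref{eq:L}, and then \eqref{eq:transport}, we find
\begin{equation}\label{eq:small}
\Ii(a)=i\sum_{n=0}^N\eps^{n+1}\,\Ii\Big(\dot u_n-\tau u_n-\sum_{l<n}L_{n-l}u_l\Big)+O(\eps^{N+2})=O(\eps^{N+2}).
\end{equation}

\smallskip
\emph{Step 3: comparison with the propagator.} A superscript $t$ on $\Ii$ or $B$ indicates the time at which phase and amplitude are taken. At $t=0$ we have $u=1$, $r=x-y$ and $\Phi=\eta\cdot r+\frac i2r\cdot\Theta(0)r$. Therefore
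\[
B_u^0(\eta)=\frac1{(2\pi\eps)^d}\int e^{i\eta\cdot r/\eps}c(r)\d r,\qquad c(r)=e^{-r\cdot\Theta(0)r/2\eps}\int\varphi(y)\psi(y+r)\d y.
\]
The function $c$ is continuous and integrable, and $B^0_u$ is integrable. Fourier inversion gives $\int B_u^0=c(0)=\int\varphi\psi$, that is, $\Ii^0(u)=\mathrm{Id}$.

For fixed $z$, the map $t\mapsto ue^{i\Phi/\eps}$ is a $C^1$ curve of Schwartz functions of $x$, so Duhamel's formula applies to \eqref{eq:res}. We multiply that formula by $(2\pi\eps)^{-d}\varphi(y)\psi(x)$ and integrate in $(x,y)$:
\[
B^t_u(\eta;\varphi,\psi)-B_u^0\big(\eta;\varphi,U(t)^\dagger\psi\big)=\frac1{i\eps}\int_0^tB_a^s\big(\eta;\varphi,U(t-s)^\dagger\psi\big)\d s.
\]
Since $U(t-s)^\dagger$ is unitary, Theorem~\ref{th:L2} shows that the last integrand is integrable in $(s,\eta)$. Integrating in $\eta$, we obtain in the weak sense
\[
\Ii^t(u)-U(t)=\frac1{i\eps}\int_0^tU(t-s)\,\Ii^s(a)\d s.
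\]
By \eqref{eq:small} this is $O(\eps^{N+1})$, which proves \eqref{eq:main}.

Finally, if $\Lambda_k(T)\leq C''e^{cT}$ and $T=C_T|\ln\eps|$, the constant in \eqref{eq:main} is at most $C'\eps^{-k(1+c)C_T}$. It suffices to take $C_T\leq\rho/(k(1+c))$.
\end{dem}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness of the Representation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In Theorem~\ref{th:main}, as in \cite{Rousse}, the flow and the symbols are the unique solutions of their Cauchy problems. We add here that they are also determined by the approximation property itself. The analogue for the Herman--Kluk class is in \cite{SR}.

\begin{prop}
Fix $t$. Let $\kappa'$ be of class $\Bb$ and let $u'_0,\dots,u'_N$ be symbols, all independent of $\eps$, such that $\|U(t)-\Ii^\eps(\kappa';\sum_{n\leq N}\eps^nu_n';\Theta(t))\|=o(\eps^N)$. Then $\kappa'=\kappa^t$. If the additive constant in the action is chosen as in \eqref{eq:flow}, then also $u'_n=u_n(t)$ for $n\leq N$.
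\end{prop}

\begin{dem}
Fix $z_0=(y_0,\eta_0)$, put $(x_0,\xi_0)=\kappa^t(z_0)$ and take the test functions
\[
\varphi(y)=\eps^{-d/4}e^{(i\eta_0\cdot(y-y_0)-|y-y_0|^2)/\eps},\qquad\psi(x)=\eps^{-d/4}e^{(-i\xi_0\cdot(x-x_0)-|x-x_0|^2)/\eps},
\]
whose norms do not depend on $\eps$. By scaling, there are fixed $f_1,f_2\in L^2(\R^{2d})$ with
\[
|\tilde\varphi(y,-\eta)|=\eps^{-d/4}f_1\Big(\frac{z-z_0}{\se}\Big),\qquad|\tilde\psi(\zeta)|=\eps^{-d/4}f_2\Big(\frac{\zeta-\kappa^t(z_0)}{\se}\Big).
\]
Let $v$ be a symbol. We claim that, as $\eps\to0$,
\begin{enumerate}
\item[(i)] $\int B_v\to0$ for the phase of $\kappa'$, if $\kappa'(z_0)\neq\kappa^t(z_0)$;
\item[(ii)] $|\int B_v|\to c_0|v(z_0)|$ for the phase of $\kappa^t$, with $c_0>0$.
\end{enumerate}

For (i), integrate \eqref{eq:key} in $\eta$. For each $w$, the two factors $\eps^{-d/4}|\tilde\varphi|$ and $\eps^{-d/4}|\tilde\psi|$ have constant norms in $L^2_z$ and concentrate at different points. Their scalar product tends to zero, and dominated convergence in $w$ concludes.

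For (ii), substitute $(x,z)=(x_0,z_0)+\se(x',z')$. By \eqref{eq:key}, the region $|\eta'|>\nu$ contributes $O(\|f_1\|_{L^2(|\eta'|>\nu)})$, uniformly in $\eps$. By \eqref{eq:dPhi}, the total phase of $e^{i\Phi/\eps}\varphi\psi$ is stationary at $(x_0,z_0)$, with value $S(z_0)$. Let $q$ be its quadratic part there. Dominated convergence, with majorant $\|v\|_{L^\infty}e^{-|x'|^2-|y'|^2}$, gives the bounded pointwise limit
\[
\eps^{d/2}e^{-iS(z_0)/\eps}B_v(\eta_0+\se\eta')\longrightarrow v(z_0)G(\eta'),\qquad G(\eta'):=\frac1{(2\pi)^d}\iint e^{iq(x',y',\eta')}\d x'\d y'.
\]
An absolutely convergent Gaussian integral never vanishes, so $G$ is a nonzero multiple of the exponential of a quadratic form. It is integrable, by Fatou's lemma and Theorem~\ref{th:L2} with $v=1$. Hence $c_0=|\int G|$ is positive, and (ii) follows.

Now $\|\Ii^\eps(\kappa';u'_0;\Theta)-\Ii^\eps(\kappa^t;u_0;\Theta)\|\to0$ and $u_0$ vanishes nowhere. So (i) and (ii) force $\kappa'(z_0)=\kappa^t(z_0)$ for every $z_0$. If $n\leq N$ were the first index with $u'_n\neq u_n$, we would have $\|\Ii(u_n'-u_n)\|\to0$, contrary to (ii).
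\end{dem}

\begin{thebibliography}{99}

\bibitem{Butler} J. Butler, \emph{Global $h$ Fourier integral operators with complex-valued phase functions}, Bull. London Math. Soc. 34 (2002), 479--489.

\bibitem{CLV} M. Capoferri, M. Levitin and D. Vassiliev, \emph{Geometric wave propagator on Riemannian manifolds}, arXiv:1902.06982.

\bibitem{FLR} C. Fermanian Kammerer, C. Lasser and D. Robert, \emph{Asymptotic initial value representation of the solutions of semi-classical systems presenting smooth codimension one crossings}, arXiv:2305.17053.

\bibitem{Hwang} I. L. Hwang, \emph{The $L^2$-boundedness of pseudodifferential operators}, Trans. Amer. Math. Soc. 302 (1987), 55--76.

\bibitem{LSV} A. Laptev, Yu. Safarov and D. Vassiliev, \emph{On global representation of Lagrangian distributions and solutions of hyperbolic equations}, Comm. Pure Appl. Math. 47 (1994), 1411--1456.

\bibitem{LS} A. Laptev and I. M. Sigal, \emph{Global Fourier integral operators and semiclassical asymptotics}, Rev. Math. Phys. 12 (2000), 749--766.

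\bibitem{LL} C. Lasser and C. Lubich, \emph{Computing quantum dynamics in the semiclassical regime}, Acta Numer. 29 (2020), 229--401.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}, Academic Press, 1975.

\bibitem{Robert} D. Robert, \emph{On the Herman--Kluk semiclassical approximation}, Rev. Math. Phys. 22 (2010), 1123--1145.

\bibitem{Rousse} V. Rousse, \emph{Semiclassical simple initial value representations}, arXiv:0904.0387.

\bibitem{RSw} V. Rousse and T. Swart, \emph{Global $L^2$-boundedness theorems for semiclassical Fourier integral operators with complex phase}, arXiv:0710.4200.

\bibitem{SR} T. Swart and V. Rousse, \emph{A mathematical justification for the Herman--Kluk propagator}, Comm. Math. Phys. 286 (2009), 725--750.

\end{thebibliography}

\end{document}
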